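\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\fb}{{\mathfrak b}}
\newcommand{\bb}{{\mathcal B}}
\newcommand{\q}{{\mathcal Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ms}{\medskip}
\newcommand{\noi}{\noindent}
\newcommand{\done}{\hfill\rule{5pt}{5pt}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\title{A Short Proof of the No-Go Theorem\\ for Compact Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Gotay, Grabowski and Grundling
that the polynomial observables on a compact symplectic manifold have only
trivial finite-dimensional Lie representations. The kernel of a representation
is shown to have an orthogonal complement, and this complement to consist of
constants. Only linear algebra and integration by parts are needed.
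\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a compact connected symplectic manifold. Suppose that a
basic set of observables $\bb$ on $M$ generates a finite-dimensional Lie algebra
$\fb$, and let $P=P(\fb)$ be the Poisson algebra of polynomials in the elements
of $\fb$. (Definitions are given in \S2.) Call a Lie representation of $P$
\emph{trivial} if its kernel has codimension at most one, and write $\bar f$ for
the mean of a function $f$ over $M$. Gotay, Grabowski and Grundling \cite{GGG}
proved:

\begin{thm}\label{thm:main}
Every finite-dimensional Lie representation $\q$ of $P$ is trivial. Explicitly,
$\q(f)=\bar f\,\q(1)$ for all $f\in P$.
\end{thm}

\noi In particular:

\begin{cor}\label{cor:pre}
Every finite-dimensional prequantization of $P$ is trivial.
\end{cor}

\noi From this they derived an obstruction in which no bound on the dimension is
assumed.

\begin{thm}\label{thm:quant}
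Every quantization of $(P,\bb)$ is trivial.
\end{thm}

The counterpart of Theorem~\ref{thm:main} for $C^\infty(M)$ goes back to Avez
\cite{Av}; see Ginzburg and Montgomery \cite{GM} for its history. The proof in
\cite{GGG} computes the derived ideal $\{P,P\}$ with Avez's symplectic Laplacian.
It then passes from a Lie ideal to a maximal associative ideal, using results of
Grabowski \cite{Gr1,Gr2}. The later approach of Gotay, Grabowski and Kaneshige
\cite{GGK} also goes through the derived ideal and associative ideals.

Our purpose is to prove Theorem~\ref{thm:main} without either. We treat $P$ as
one treats a compact Lie algebra, in which an ideal commutes with its orthogonal
complement. An ideal of finite codimension is so large that only constants
commute with it. Thus the one real issue is whether the complement exists, given
that $P$ is not complete, and a dimension count settles this.

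\section{On Polynomial Observables and Quantization}

All functions are real-valued, $\dim M=2n$, and $X_f=\{f,\cdot\}$ is the
Hamiltonian vector field of $f$. The terminology is that of \cite{GGG}.

\begin{defn}{\rm
A {\sl basic set} is a finite-dimensional subspace $\bb\subset C^\infty(M)$ which
is minimal subject to the condition that the fields $X_b$, $b\in\bb$, be complete
and span every tangent space of $M$.}
\end{defn}

Since $M$ is connected, the spanning condition gives
\begin{equation}\label{eq:const}
\{b,f\}=0\ \text{ for all } b\in\fb
\quad\Longrightarrow\quad f \text{ is constant.}
\end{equation}
We regard $P$ as a $\fb$-module under the bracket. Let $P^k$ be the span of the
products of at most $k$ elements of $\fb$, including the empty product $1$. The
$P^k$ are finite-dimensional and increase to $P$. By the Leibniz rule they are
submodules.

We give $P$ the inner product $\langle f,g\rangle=\int_M fg\,\omega^n$. As $X_f$
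preserves $\omega^n$, Stokes' theorem gives $\int_M X_f(gh)\,\omega^n=0$, that is,
\begin{equation}\label{eq:skew}
\langle\{f,g\},h\rangle=-\langle g,\{f,h\}\rangle .
\end{equation}

The last definition is not needed for Theorem~\ref{thm:main}.

\begin{defn}{\rm
A {\sl prequantization} of $P$ is a Lie representation $\q$ by skew-symmetric
operators on an invariant dense domain $D$ in a separable Hilbert space, such
that $\q(1)$ is a prescribed nonzero scalar and $\q(f)$ is essentially
skew-adjoint whenever $X_f$ is complete. It is a {\sl quantization} of $(P,\bb)$
if, in addition, $\q(\bb)$ is irreducible (only scalars among the bounded
operators commute strongly with it) and $D$ contains a dense set of separately
analytic vectors for $\q(\bb)$.}
\end{defn}

\section{Proofs}

We first show that the copies of a given module in $P$ have bounded degree.

\begin{prop}\label{prop:bound}
If $V\subset P$ is a finite-dimensional submodule, then some $P^m$ contains every
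submodule of $P$ isomorphic to $V$.
\end{prop}

\noi\emph{Proof.} Take an orthonormal basis $v_1,\dots,v_d$ of $V$. Then
$f_i=v_i$ is a solution of a linear system
\[
\{b,f_i\}=\sum_{j=1}^d a_{ij}(b)\,f_j \qquad (b\in\fb,\ 1\le i\le d),
\]
in which the real matrices $(a_{ij}(b))$ are skew by (\ref{eq:skew}). Every copy
of $V$ in $P$ is spanned by the components of a solution. For any solution,
\[
\Big\{b,\sum_i f_i^2\Big\}=2\sum_{i,j}a_{ij}(b)\,f_if_j=0,
\]
so $\sum_i f_i^2$ is constant by (\ref{eq:const}). Hence a solution which
vanishes at one point vanishes everywhere, and the solutions with components in
$P$ form a space of dimension at most $d$. Choose $m$ so that $P^m$ contains the
components of a basis of this space. \done

\ms

\noi\emph{Proof of Theorem~\ref{thm:main}.} The kernel $L$ of $\q$ is a Lie ideal
of finite codimension. We show that
\begin{itemize}
\item[(a)] $P=L\oplus W$ for a subspace $W$ orthogonal to $L$, and
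\item[(b)] every element of $W$ is constant.
\end{itemize}

(a) Let $W_k$ be the orthogonal complement of $L\cap P^k$ in $P^k$. It is a
submodule by (\ref{eq:skew}). For all large $k$ we have $P=L+P^k=L\oplus W_k$, so
these $W_k$ are all isomorphic to $P/L$. By Proposition~\ref{prop:bound} they lie
in a single $P^m$, and we may take $m$ so large that $P=L\oplus W_m$. If
$k\ge m$, then $W_k$ lies in $P^m$ and is orthogonal to $L\cap P^m$. Thus
$W_k\subset W_m$, and equality holds since the dimensions agree. So $W=W_m$ is
orthogonal to every $L\cap P^k$, and hence to $L$.

\ms

(b) Let $w\in W$. For $f\in L$ we have $\{f,\{f,w\}\}\in L$, so
\[
\langle\{f,w\},\{f,w\}\rangle=-\langle w,\{f,\{f,w\}\}\rangle=0 .
\]
Thus $w$ commutes with $L$. Now let $b\in\fb$. The powers $b,b^2,\dots$ are
linearly dependent modulo $L$, so $p(b)\in L$ for some nonconstant real
polynomial $p$. Therefore
\[
p'(b)\,\{b,w\}=\{p(b),w\}=0 .
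\]
Suppose the open set where $\{b,w\}\ne0$ were nonempty. On it $db\neq0$, so $b$
would take infinitely many values there, all of them roots of $p'$. This is
impossible. Hence $\{b,w\}=0$ for every $b\in\fb$, and $w$ is constant by
(\ref{eq:const}).

\ms

So $W=0$ or $W=\R$. Accordingly $L$ is either $P$ or the hyperplane of
polynomials with mean zero, and in both cases $\q(f-\bar f)=0$ for all $f\in P$.
\done

\ms

Corollary~\ref{cor:pre} is a special case. Theorem~\ref{thm:quant} follows by the
reduction in \cite{GGG}, which we include for completeness. It relies on the
integrability theorem of Flato and Simon \cite{FS}: a representation of a
finite-dimensional real Lie algebra by skew-symmetric operators on an invariant
dense domain $D$ is the restriction to $D$ of the differential of a unitary
representation of the simply connected group, provided that $D$ contains a dense
set of separately analytic vectors for a set of Lie generators.

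\ms

\noi\emph{Proof of Theorem~\ref{thm:quant}.} Let $\q$ be a quantization, and
integrate $\q|_\fb$ to a unitary representation $U$ of the simply connected group
$B$ of $\fb$. For $b\in\bb$ the closure of $\q(b)$ generates $U(\exp tb)$, so $U$
is irreducible because $\q(\bb)$ is. By (\ref{eq:skew}), $\fb$ has an invariant
inner product, whence $B=K\times\R^r$ with $K$ compact. The central factor $\R^r$
acts by scalars, so $K$ acts irreducibly. The Hilbert space is therefore
finite-dimensional and equal to $D$, and Theorem~\ref{thm:main} applies. \done

\section{Discussion}

The proof of Theorem~\ref{thm:main} uses only (\ref{eq:const}), (\ref{eq:skew})
and the finite-dimensionality of $\fb$. It involves no Lie group, and it does not
require that $\bb$ be minimal, that $\fb$ be semisimple, or that $M$ be
identified with a coadjoint orbit. The computation of the derived ideal, which is
the first half of the proof in \cite{GGG}, now comes out as a consequence.
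Indeed, every hyperplane containing $\{P,P\}$ is a Lie ideal, and so by (a) and
(b) is the hyperplane $P_0$ of polynomials with mean zero. Since
$\{P,P\}\subset P_0$ by Stokes' theorem, we get $\{P,P\}=P_0$.

The individual ingredients are classical. The inner product appears in
\cite{GGG}, where it is applied to $\fb$ to show that $\fb$ is compact. That an
ideal commutes with its orthogonal complement is the usual first step in the
structure theory of compact Lie algebras. Proposition~\ref{prop:bound} is an
infinitesimal form of the finite-multiplicity statement in Frobenius reciprocity,
and the constancy of $\sum_i f_i^2$ is, on $S^2$, Uns\"old's identity for
spherical harmonics. The contribution of this note is to apply these facts
directly to the kernel of the representation.

The methods we have bypassed give information which ours does not. It is shown in
\cite{GGK} that on a semisimple coadjoint orbit of a semisimple Lie algebra every
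Lie ideal of polynomials, of whatever codimension, is central or contains the
derived ideal. Together with the splitting $P=\R\oplus\{P,P\}$ and the
identification of $M$ with an orbit \cite[\S4]{GGG}, this yields a second proof
of Theorem~\ref{thm:main}. That argument rules out Poisson ideals by means of the
Nullstellensatz on the complexified orbit, and then passes to Lie ideals by
\cite{Gr2}. A direct treatment of the latter step, in the manner of Herstein, is
given by Alahmadi and Alsulami \cite{AA}. Ginzburg and Montgomery \cite{GM} also
suggest that the algebraic results of Atkin \cite{At} apply to compact orbits.
For the obstruction to quantization only ideals of finite codimension matter, and
for these the orthogonal complement suffices.

\end{document}
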